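\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hyp}{\mathbb{H}^{2}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dne}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the spectral gap for random Schottky surfaces}
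\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Calder\'on, Magee and Naud
on the resonances of random covers of a Schottky surface. In place of
strong convergence we use a second moment bound for the Selberg zeta
function, obtained by Lagrange interpolation in the degree of the cover.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the spectral gap of a typical finite cover of a
Schottky surface. Such a surface is a quotient $X=\Gamma\backslash\Hyp$
of infinite area, where $\Gamma<\mathrm{PSL}(2,\RR)$ is non-abelian,
torsion-free and convex cocompact.

We begin with the spectral background, for which we refer to
\cite{Bor16}. The resolvent $(\Delta_X-s(1-s))^{-1}$, seen as a map
$C_c^\infty(X)\to C^\infty(X)$, continues meromorphically from
$\re s>\frac12$ to $\CC$. Its poles are the \emph{resonances} of $X$, and
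the multiplicity of a resonance is the rank of the residue. The
rightmost resonance is the Hausdorff dimension $\delta\in(0,1)$ of the
limit set of $\Gamma$. Jakobson and Naud \cite{JN12} conjecture that every
halfplane $\{\re s>\delta/2-\eps\}$ contains infinitely many resonances.
The largest region in which one can hope to control them is therefore
\[
\Omega=\{s\in\CC\mid\re s>\delta/2\}.
\]

Following \cite{MN20}, let $\phi_n:\Gamma\to S_n$ be a uniformly random
homomorphism. The quotient $X_n$ of $\Hyp\times\{1,\dots,n\}$ by the
diagonal action of $\Gamma$ is a random cover of $X$ of degree $n$. Our
purpose is to give a new proof of the main theorem of Calder\'on, Magee
and Naud \cite[Theorem 1.1]{CMN24}.

\begin{thm}\label{thm:main}
Let $X$ be a Schottky surface and let $\Kc\subset\Omega$ be compact. With
probability tending to $1$ as $n\to\infty$, the resonances of $X_n$ in
$\Kc$ are those of $X$, with the same multiplicities.
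\end{thm}

The quotient of Selberg zeta functions $Z_{X_n}(s)/Z_X(s)$ is the value at
$z=1$ of a Fredholm determinant
\begin{equation}\label{eq:F}
F_n(s,z)=\det(1-z\Lc_{s,n})=\sum_{k\geq0}a_{n,k}(s)z^k,
\end{equation}
where $\Lc_{s,n}$ is the transfer operator of Section \ref{sec:transfer}.
We deduce Theorem \ref{thm:main} from the following bound, which appears
to be new.

\begin{thm}\label{thm:moment}
For every compact $\Kc\subset\Omega$ there are $C>0$ and $R>1$ such that
\[
\EE|a_{n,k}(s)|^2\leq CR^{-k}\qquad\text{for all }n\geq1,\ k\geq0,\ s\in\Kc.
\]
In particular, $\EE|Z_{X_n}(s)/Z_X(s)|^2$ is bounded uniformly in $n$ and
$s\in\Kc$.
\end{thm}

\subsection{Spectral gaps of random graphs}

The counterpart of Theorem \ref{thm:main} for graphs is Friedman's theorem
\cite{Fri08}. Bordenave and Collins \cite{BC19} extended it to random
covers by proving that independent random permutation matrices converge
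strongly. Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH26} later
found a much shorter proof of strong convergence, the \emph{polynomial
method}.

The proof in \cite{CMN24} takes strong convergence as an input, so the
shortest complete route to Theorem \ref{thm:main} that we know in the
literature is \cite{CGTvH26} followed by \cite{CMN24}. On that route one
expands expected traces in $1/n$ using the Markov brothers' inequality,
extends the expansion to smooth test functions, and locates the support of
its first order term. One then passes from scalar to compact operator
coefficients, and bounds a limit operator by Buchholz's version
\cite{Buc99} of the Haagerup inequality. None of these steps occurs
below. No operator norm is estimated, and all the probability we need is
derived from one counting formula, (\ref{eq:embeddings}). On the other
hand, \cite{CMN24} also treats arbitrary strongly convergent sequences of
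representations, and our argument does not address those.

\subsection{Some related results}

Magee and Naud \cite{MN20} proved Theorem \ref{thm:main} with $3\delta/4$
in place of $\delta/2$; see also their preprint \cite{MN21}, which
preceded \cite{CMN24}. As in \cite{MN20}, we bound determinants of
transfer operators by Hilbert--Schmidt norms.

Two further ideas are borrowed. The first is to exclude outlying
eigenvalues by combining tightness of a characteristic polynomial with
the asymptotics of traces of \emph{fixed} powers. It is due to Bordenave,
Chafa\"i and Garc\'ia-Zelada \cite{BCG22}, who were inspired by
\cite{BZ20}, and it was applied to directed random graphs in
\cite{Cos23,CLZ24}. Coste \cite[Section 4]{Cos23} suggested this approach
to Friedman's theorem and noted that the required tightness was not
known. The second idea, from \cite{CGTvH26}, is to control an expectation
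that is rational in $n$ through an inequality for polynomials. The
rationality itself goes back to Nica \cite{Nic94} and Linial and Puder
\cite{LP10}.

The new step here is to apply rationality to the coefficients of a
determinant, with $n$ comparable to the index of the coefficient. This
turns a crude bound $e^{o(n)}$ into tightness. For pencils in Haar
unitary matrices, Jury, van Rensburg and Roman \cite{JRR26} recently
obtained bounded second moments of determinants. They argue in the
opposite direction, starting from quantitative strong convergence.

\subsection{Overview of the main proof and structure of the article}

The proof has three steps.

First, there is $R>1$ such that $\EE|F_n(s,z)|^2\leq e^{o(n)}$ for
$|z|=R$. The reasons are that $X_n$ has few short closed geodesics and
that the Poincar\'e series of $\Gamma$ converges at $2\re s>\delta$.
Hence $\EE|a_{n,k}|^2\leq R^{-2k}e^{o(n)}$, which is a good bound as long
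as $n$ is at most a constant times $k$.

Second, $\EE|a_{n,k}|^2$ is a rational function of $n$ of degree $O(k)$.
Lagrange interpolation recovers all its values from those with $n=O(k)$,
and loses only a factor $e^{\eps k}$. This gives Theorem
\ref{thm:moment}.

Third, each Taylor coefficient of $\log F_n(s,\cdot)$ is easy to estimate
when $n\to\infty$. Since $F_n(s,\cdot)$ is bounded in probability on a
disk of radius larger than $1$, the Schwarz lemma then prevents it from
vanishing at $z=1$.

Section \ref{sec:prelim} fixes notation and states the classical facts we
use. Section \ref{sec:deterministic} contains three deterministic lemmas.
The second step is carried out in Section \ref{sec:rational}, the first
in Section \ref{sec:subexp}, and the third in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fuchsian Schottky groups}

The group $\Gamma$ has a free basis $\gamma_1,\dots,\gamma_N$, with
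$N\geq2$, of the following kind \cite[Chapter 15]{Bor16}. Put
$\Ac=\{\gamma_1^{\pm1},\dots,\gamma_N^{\pm1}\}$. There are open disks
$(D_a)_{a\in\Ac}$, with real centers and disjoint closures, such that $a$
maps $\widehat{\CC}\setminus D_{a^{-1}}$ onto $\overline{D_a}$. Let $\Dne$
be their union.

We write $|w|$ for word length and $\Gamma_k$ for the set of words of
length $k$. If $w=a_1\cdots a_k$ is reduced and $k\geq1$, set
$U_w=\Dne\setminus D_{a_k^{-1}}$. By ping-pong, $w$ maps the complement of
$\overline{D_{a_k^{-1}}}$ into $D_{a_1}$. Moreover, $w(U_w)$ lies in
$\Dne_*=\bigcup_{a\in\Ac}a(\overline{U_a})$, a compact subset of $\Dne$.
The pole $p_w=w^{-1}\infty$ is a real point of $D_{a_k^{-1}}$, and $w'(x)$
is a positive multiple of $(x-p_w)^{-2}$. So $w'$ avoids $(-\infty,0]$ on
$U_w$, and we define $w'(x)^s$ with the principal logarithm.

Let $\Cc$ be the set of nontrivial cyclically reduced words, and let
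$\Cc_k=\Cc\cap\Gamma_k$. The attracting fixed point of $u\in\Cc$ lies in
$U_u$. The derivative of $u$ there is $e^{-\ell(u)}$, where $\ell(u)$ is
the translation length.

Fix $o\in\Hyp\setminus\overline{\Dne}$ and let $\dist$ be the hyperbolic
distance. We use $\delta$ only through the theorem of Patterson and
Sullivan (see \cite[Chapter 14]{Bor16}) that
\begin{equation}\label{eq:poincare}
\sum_{w\in\Gamma}e^{-t\dist(o,wo)}<\infty\qquad\text{for }t>\delta.
\end{equation}

\subsection{Random covering spaces}

The permutations $\phi_n(\gamma_1),\dots,\phi_n(\gamma_N)$ are independent
and uniform. Let $\fix_n(w)$ be the number of fixed points of $\phi_n(w)$.
Let $\rho_n^0$ be the unitary representation of $\Gamma$ given by $\phi_n$
on the space $V_n^0$ of vectors in $\CC^n$ with coordinate sum zero. Its
character is $\chi_n=\fix_n-1$. The cover $X_n$ may be disconnected, in
which case we add the multiplicities of resonances and multiply the zeta
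functions of its components.

\subsection{Conventions and notation}

The notation $A\ll B$ means $A\leq CB$, where $C$ depends only on $\Gamma$
and on the compact set under consideration. We write
$(n)_q=n(n-1)\cdots(n-q+1)$.

Let $K$ be a trace class operator with eigenvalues $\lambda_i$. We use the
theorems of Lidskii and Weyl \cite[Chapters 1 and 3]{Sim05} in the form
\begin{equation}\label{eq:lidskii}
\det(1-K)=\prod_i(1-\lambda_i),\qquad \tr K^j=\sum_i\lambda_i^j,\qquad
\sum_i|\lambda_i|^{2h}\leq\HS{K^h}^2 .
\end{equation}

\subsection{Transfer operators and their relation to resonances}
\label{sec:transfer}

Let $\Hc$ be the Hilbert space of square integrable holomorphic functions
on $\Dne$. For $w\neq1$ and $s\in\CC$, define $M_{w,s}:\Hc\to\Hc$ by
\[
M_{w,s}f(x)=w'(x)^sf(wx)\quad\text{on }U_w,\qquad
M_{w,s}f=0\quad\text{on }\Dne\setminus U_w .
\]
The transfer operator is
$\Lc_{s,n}=\sum_{a\in\Ac}M_{a,s}\otimes\rho_n^0(a^{-1})$, acting on
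$\Hc\otimes V_n^0$. For $a\in\Ac$, the chain rule shows that
$M_{a,s}M_{w,s}$ equals $M_{wa,s}$ if $|wa|=|w|+1$ and is zero otherwise.
(The branches agree at real points, hence everywhere.) Thus
\begin{equation}\label{eq:powers}
\Lc_{s,n}^h=\sum_{w\in\Gamma_h}M_{w,s}\otimes\rho_n^0(w^{-1}).
\end{equation}

We need two standard facts.
\begin{enumerate}
\item The operator $M_{w,s}$ is trace class. Its trace is
$c_w(s)=e^{-s\ell(w)}/(1-e^{-\ell(w)})$ if $w\in\Cc$, and is zero
otherwise \cite[Chapter 15]{Bor16}.
\item The Selberg zeta function of a Schottky surface is entire, and its
zeros in $\re s>0$ are the resonances, with multiplicity
\cite[Theorem 10.1]{Bor16}. With $F_n$ as in (\ref{eq:F}), we have
$Z_{X_n}(s)=Z_X(s)F_n(s,1)$ \cite[Proposition 4.4]{MN20}.
\end{enumerate}
By (2), Theorem \ref{thm:main} asks us to show that $F_n(\cdot,1)$ has no
zero in $\Kc$ with probability tending to $1$. By (1) and
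(\ref{eq:powers}),
\begin{equation}\label{eq:trace}
t_{n,j}(s):=\tr\Lc_{s,n}^j=\sum_{u\in\Cc_j}c_u(s)\chi_n(u).
\end{equation}
By (\ref{eq:lidskii}), for $z$ near $0$ we have
\begin{equation}\label{eq:exp}
F_n(s,z)=\exp\Big(-\sum_{j\geq1}t_{n,j}(s)\frac{z^j}{j}\Big).
\end{equation}
So $a_{n,k}$ is a linear combination, with universal coefficients, of the
products $t_{n,j_1}\cdots t_{n,j_r}$ with $j_1+\dots+j_r=k$. In particular
it is entire in $s$.

\section{Deterministic a priori bounds}\label{sec:deterministic}

The first lemma is a standard consequence of (\ref{eq:poincare}). It is
the only source of the threshold $\delta/2$.

\begin{lem}\label{lem:sum}
Let $\Kc\subset\Omega$ be compact and let $\sigma=\min_{s\in\Kc}\re s$.
There is $R>1$ such that
\[
\sum_{w\neq1}R^{2|w|}\sup_{s\in\Kc}\HS{M_{w,s}}^2<\infty
\qquad\text{and}\qquad
\sum_{u\in\Cc}R^{2|u|}e^{-2\sigma\ell(u)}<\infty .
\]
\end{lem}

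\begin{proof}
Let $w=a_1\cdots a_k$ be reduced. The halfplanes
$a_1\cdots a_{j-1}(D_{a_j}\cap\Hyp)$, $1\leq j\leq k$, are nested, contain
$wo$ and do not contain $o$. Two consecutive boundaries are the images
under $a_1\cdots a_j$ of two distinct geodesics
$\partial D_a\cap\Hyp$. If $\kappa>0$ is the least distance between two
such geodesics, we get $\dist(o,wo)\geq\kappa(k-1)$. Put
$\eps=\sigma-\delta/2$ and $R=e^{\eps\kappa/2}$. By (\ref{eq:poincare}),
\begin{equation}\label{eq:weighted}
\sum_{w\neq1}R^{2|w|}e^{-2\sigma\dist(o,wo)}
\ll\sum_{w\neq1}e^{-(\delta+\eps)\dist(o,wo)}<\infty .
\end{equation}

For $x\in U_w$ we have $|x-p_w|\gg1$, while $|o-p_w|\ll1$. Also $wo$ lies
in the bounded set $\Dne$, so
$2\cosh\dist(o,wo)=2+|o-wo|^2/(\im o\,\im wo)\ll1/\im wo$. Hence
\[
|w'(x)|\ll|w'(o)|=\frac{\im wo}{\im o}\ll e^{-\dist(o,wo)} .
\]
At the attracting fixed point of $u\in\Cc$ this reads
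$e^{-\ell(u)}\ll e^{-\dist(o,uo)}$, so (\ref{eq:weighted}) gives the second
claim.

Let $(f_i)$ be an orthonormal basis of $\Hc$. The sum $\sum_i|f_i(y)|^2$
is the squared norm of evaluation at $y$, which is bounded on $\Dne_*$ by
the mean value property. So for $s\in\Kc$,
\[
\HS{M_{w,s}}^2=\int_{U_w}|w'(x)^s|^2\sum_i|f_i(wx)|^2\,dx
\ll e^{-2\sigma\dist(o,wo)},
\]
where $dx$ is Lebesgue measure. The first claim now follows from
(\ref{eq:weighted}).
\end{proof}

Next is a classical bound for regularized determinants.

\begin{lem}\label{lem:det}
For every trace class operator $K$ and every integer $h\geq1$,
\[
\log|\det(1-K)|\leq\sum_{j=1}^{2h-1}|\tr K^j|+2h\HS{K^h}^2 .
\]
\end{lem}

\begin{proof}
For all $\lambda\in\CC$,
\[
\log|1-\lambda|+\re\sum_{j=1}^{2h-1}\frac{\lambda^j}{j}\leq2h|\lambda|^{2h}.
\]
If $|\lambda|\geq1$, this holds because each of the $2h$ terms on the left
is at most $|\lambda|^{2h}$. If $|\lambda|\leq1$, it follows from the
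Weierstrass estimate
$|1-(1-\lambda)\exp(\sum_{j<2h}\lambda^j/j)|\leq|\lambda|^{2h}$
\cite[Lemma 15.8]{Rud87}. Now sum over the eigenvalues of $K$ and apply
(\ref{eq:lidskii}).
\end{proof}

The last lemma is what lets us pass from covers of small degree to covers
of every degree.

\begin{lem}\label{lem:interp}
Let $q\geq1$ be an integer, let $d=Nq$ and let $T\geq1$. Let $f$ be a
function on the positive integers such that, for $n\geq q$, the product
$(n)_q^Nf(n)$ is a polynomial in $n$ of degree at most $d$. Then
\[
\sup_{n\geq1}|f(n)|\leq(d+1)\,e^{5d/T}\max_{m\leq2e^Td}|f(m)| .
\]
\end{lem}

\begin{proof}
It is enough to bound $f(n)$ for $n>2e^Td$. Let $g(m)=(m)_q^N/m^d$. For
$m\geq q$ we have $0<g(m)\leq1$ and $g(m)f(m)=P(1/m)$, where $P$ is a
polynomial of degree at most $d$. Since $q/n\leq e^{-T}/2$,
\begin{equation}\label{eq:g}
g(n)^{-1}\leq(1-q/n)^{-d}\leq e^{2dq/n}\leq e^{d/T}.
\end{equation}

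We interpolate along a geometric progression. Put $\lambda=e^{T/d}$,
$m_0=d$ and $m_{i+1}=\lceil\lambda m_i\rceil$. By induction
$m_i\leq\lambda^i(d+i)$, so $q\leq m_0<\dots<m_d\leq2e^Td<n$. Lagrange's
formula gives
\[
P(1/n)=\sum_{j=0}^dP(1/m_j)\,L_j,\qquad
L_j=\prod_{\substack{0\leq i\leq d\\ i\neq j}}
\frac{1/n-1/m_i}{1/m_j-1/m_i}.
\]
We have $|1/n-1/m_i|\leq1/m_i$, and $|m_i/m_j-1|\geq1-\lambda^{-|i-j|}$
for $i\neq j$. Therefore
\[
\log|L_j|\leq-2\sum_{i\geq1}\log(1-\lambda^{-i})
=2\sum_{r\geq1}\frac1{r(\lambda^r-1)}
\leq\frac{2}{\log\lambda}\sum_{r\geq1}\frac1{r^2}\leq\frac{4d}{T}.
\]
As $|P(1/m_j)|\leq|f(m_j)|$, this bound and (\ref{eq:g}) prove the lemma.
\end{proof}

\section{Rationality and the proof of Theorem \ref{thm:moment}}
\label{sec:rational}

\subsection{Counting fixed points}

We recall the argument of \cite{Nic94,LP10}. Our graphs are finite and
directed, with edges labelled by $\gamma_1,\dots,\gamma_N$, and morphisms
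respect directions and labels. A graph is \emph{folded} if two distinct
edges with the same label never have the same origin or the same
terminus. Let $G_n$ be the folded graph on $\{1,\dots,n\}$ with an edge
labelled $\gamma_i$ from $\phi_n(\gamma_i)x$ to $x$, for each $x$ and $i$.

Let $Q$ be a folded graph with $v\leq n$ vertices and with $e_i$ edges
labelled $\gamma_i$. There are $(n)_v$ injections of its vertices into
$\{1,\dots,n\}$. Each is a morphism to $G_n$ exactly when every
$\phi_n(\gamma_i)$ takes $e_i$ prescribed values. So
\begin{equation}\label{eq:embeddings}
\EE\,\#\{\text{embeddings }Q\to G_n\}
=\frac{(n)_v}{(n)_{e_1}\cdots(n)_{e_N}} .
\end{equation}
For $u\in\Cc$, let $C_u$ be the cycle with $|u|$ edges that spells $u$
from a marked vertex, inverse letters being edges crossed backwards. It
is folded, and the number of morphisms $C_u\to G_n$ is $\fix_n(u)$.

\begin{lem}\label{lem:count}
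Let $u_1,\dots,u_r\in\Cc$ have total length at most $q$, and let
$f(n)=\EE[\fix_n(u_1)\cdots\fix_n(u_r)]$.
\begin{enumerate}
\item[(a)] For $n\geq q$, the product $(n)_q^Nf(n)$ is a polynomial in $n$
of degree at most $Nq$.
\item[(b)] As $n\to\infty$, $f(n)$ tends to the number of folded quotients
of $C_{u_1}\sqcup\dots\sqcup C_{u_r}$ that are disjoint unions of cycles.
\end{enumerate}
\end{lem}

\begin{proof}
The product of the $\fix_n(u_j)$ counts morphisms
$C_{u_1}\sqcup\dots\sqcup C_{u_r}\to G_n$. Each factors uniquely as a
quotient map onto a folded graph $Q$ followed by an embedding. So for
$n\geq q$, $f(n)$ is the sum of (\ref{eq:embeddings}) over the finitely
many folded quotients $Q$. The words are cyclically reduced, so every
vertex of $Q$ has degree at least $2$. Hence $v\leq e_1+\dots+e_N$, with
equality exactly when $Q$ is a disjoint union of cycles. This proves (b).
It also proves (a), because $e_i\leq q$ and so $(n)_{e_i}$ divides
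$(n)_q$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:moment}}

The remaining ingredient is the next estimate, which we prove in Section
\ref{sec:subexp}.

\begin{prop}\label{prop:subexp}
Let $\Kc$ and $R$ be as in Lemma \ref{lem:sum}. For every $\eta>0$ there
is $C_\eta$ such that
\[
\EE\max_{|z|=R}|F_n(s,z)|^2\leq C_\eta e^{\eta n}
\qquad\text{for all }n\geq1,\ s\in\Kc .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Since $a_{n,0}=1$, we may assume $k\geq1$. Fix $s\in\Kc$ and put
$f(n)=\EE|a_{n,k}(s)|^2$. Cauchy's inequality and Proposition
\ref{prop:subexp} give $f(m)\leq C_\eta R^{-2k}e^{\eta m}$ for all $m$.

By (\ref{eq:trace}) and (\ref{eq:exp}), $|a_{n,k}(s)|^2$ is a linear
combination of products $\fix_n(u_1)\cdots\fix_n(u_r)$ with $r\geq0$ and
$\sum|u_j|\leq2k$. The coefficients do not depend on $n$. By Lemma
\ref{lem:count}(a), we may apply Lemma \ref{lem:interp} to $f$ with $q=2k$
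and $d=2Nk$. We obtain
\[
\sup_{n\geq1}f(n)\leq(2Nk+1)\,C_\eta R^{-2k}
\exp\big(2Nk\,(5/T+2\eta e^T)\big).
\]
Choose $T$ large and then $\eta$ small, depending only on $N$ and $R$, so
that $2N(5/T+2\eta e^T)\leq\frac12\log R$. The right side is then
$\ll kR^{-3k/2}\ll R^{-k}$. The last assertion of the theorem follows
from the triangle inequality in $L^2$.
\end{proof}

\section{The subexponential bound for the determinant}\label{sec:subexp}

\subsection{Short cycles}

\begin{lem}\label{lem:cycles}
Let $L\geq1$ and $Y_n=\max_{1\leq|w|\leq L}\fix_n(w)$. Then
$\sup_n\EE\,e^{AY_n}<\infty$ for every $A>0$.
\end{lem}

\begin{proof}
Call \emph{short cycle} the image of an embedding $C_u\to G_n$ with
$|u|\leq L$. Take a largest family of vertex-disjoint short cycles, and
let $\nu$ be its size. If $1\leq|w|\leq L$, a fixed point of $\phi_n(w)$ is
the origin of a closed non-backtracking path of length $|w|$. This path
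contains a short cycle, which meets the family by maximality. The fixed
point is thus within graph distance $L$ of one of at most $L\nu$ vertices.
Since $G_n$ has degree $2N$, we get $Y_n\leq B\nu$ with $B=L(2N)^{L+1}$.

Let $W$ be the number of $u\in\Cc$ with $|u|\leq L$. If $\nu\geq r$, there
are at least $r!$ ways to choose such words $u_1,\dots,u_r$ together with
an embedding of $C_{u_1}\sqcup\dots\sqcup C_{u_r}$ in $G_n$. For given
words the expected number of embeddings is at most $1$. Indeed it is zero
if $v>n$, and otherwise it is given by (\ref{eq:embeddings}) with
$v=e_1+\dots+e_N$, where $(n)_v\leq(n)_{e_1}\cdots(n)_{e_N}$. Hence
$\PP(\nu\geq r)\leq W^r/r!$, and
\[
\EE\,e^{AY_n}\leq\sum_{r\geq0}e^{ABr}\frac{W^r}{r!}=\exp(We^{AB}).\qedhere
\]
\end{proof}

\subsection{The proof of the subexponential bound}

\begin{proof}[Proof of Proposition \ref{prop:subexp}]
Let $b_h=R^{2h}\sum_{w\in\Gamma_h}\sup_{s\in\Kc}\HS{M_{w,s}}^2$. By Lemma
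\ref{lem:sum}, $\sum_hb_h<\infty$. The harmonic series diverges, so we can
fix $h$ with $4hb_h\leq\eta$. Define $Y_n$ as in Lemma \ref{lem:cycles}
with $L=2h$. By (\ref{eq:powers}),
\[
\HS{\Lc_{s,n}^h}^2=\sum_{w_1,w_2\in\Gamma_h}
\tr(M_{w_1,s}M_{w_2,s}^*)\,\chi_n(w_1^{-1}w_2).
\]
The terms with $w_1=w_2$ contribute at most $nR^{-2h}b_h$. In the other
terms $|\chi_n|\leq1+Y_n$, and the same bound holds in (\ref{eq:trace})
for $j<2h$. Apply Lemma \ref{lem:det} to $K=z\Lc_{s,n}$. For $|z|=R$ and
$s\in\Kc$ it gives
\[
\log|F_n(s,z)|^2\leq4hb_hn+A(1+Y_n)\leq\eta n+A(1+Y_n),
\]
where $A$ depends only on $\Gamma$, $\Kc$ and $h$. Exponentiate, take
expectations, and use Lemma \ref{lem:cycles}.
\end{proof}

\section{Proof of the spectral gap for random Schottky surfaces}
\label{sec:final}

\subsection{Traces of fixed powers}

\begin{lem}\label{lem:traces}
Let $\Kc$ and $R$ be as in Lemma \ref{lem:sum}. Uniformly in $j\geq1$,
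\[
\limsup_{n\to\infty}\ \sup_{s\in\Kc}\EE|t_{n,j}(s)|\ll jR^{-j}.
\]
\end{lem}

\begin{proof}
For $u\in\Cc$ put $y_u=R^{|u|}e^{-\sigma\ell(u)}$. Lemma \ref{lem:sum} says
that $\sum y_u^2<\infty$. Since $y_{u^p}=y_u^p$, it follows that $y_u<1$
for every $u$. In particular $e^{-\ell(u)}\leq R^{-1/\sigma}$, so
$|c_u(s)|\ll R^{-|u|}y_u$ on $\Kc$. We split the sum (\ref{eq:trace})
according to whether or not $u$ is a proper power.

\emph{Proper powers.} If a folded quotient of $C_u$ is a cycle, then $C_u$
winds around it some number $p$ of times. The word $u$ is then a $p$-th
power, and $p$ determines the quotient. By Lemma \ref{lem:count}(b), for
$u\in\Cc_j$ the limit of $\EE\fix_n(u)$ is at most $j$, and it equals $1$
if $u$ is not a proper power. So $\limsup_n\EE|\chi_n(u)|\leq j+1$. If
$u=w^p$ with $p\geq2$, then $w\in\Cc$ and $y_u\leq y_w^2$. Each $w$ has at
most one power in $\Cc_j$. The proper powers therefore contribute
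$\ll(j+1)R^{-j}\sum_{w\in\Cc}y_w^2\ll jR^{-j}$.

\emph{Other words.} Let $u,w\in\Cc_j$ not be proper powers. Consider a
folded quotient of $C_u\sqcup C_w$ that is a disjoint union of cycles. By
the previous paragraph, $C_u$ and $C_w$ each map isomorphically onto a
component. So either the quotient is $C_u\sqcup C_w$ itself, or it glues
the two cycles along an isomorphism. Let $I(u,w)$ be the number of
isomorphisms $C_w\to C_u$, ignoring marked vertices. Lemma
\ref{lem:count}(b) gives
\[
\lim_{n\to\infty}\EE[\chi_n(u)\chi_n(w)]=(1+I(u,w))-1-1+1=I(u,w).
\]
Given $u$, a word $w$ together with an isomorphism $C_w\to C_u$ is
determined by a vertex of $C_u$ and a direction of travel. The symmetric
matrix $I$ thus has row sums at most $2j$. Summing over the words of
$\Cc_j$ that are not proper powers,
\[
\lim_{n\to\infty}\EE\Big|\sum_uc_u(s)\chi_n(u)\Big|^2
\leq2j\sum_u|c_u(s)|^2\ll jR^{-2j}.
\]
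The convergence is uniform in $s\in\Kc$, because the sum is finite and its
coefficients are bounded on $\Kc$. The Cauchy--Schwarz inequality
completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $\Kc'\subset\Omega$ be a compact neighborhood of $\Kc$. By the mean
value property, $\sup_\Kc|f|\ll\int_{\Kc'}|f|$ for every entire function
$f$. For a random entire function it follows that
\begin{equation}\label{eq:sup}
\EE\sup_{s\in\Kc}|f(s)|\ll\sup_{s\in\Kc'}\EE|f(s)| .
\end{equation}
Take $R>1$ for which Theorem \ref{thm:moment} and Lemma \ref{lem:traces}
both hold on $\Kc'$, and put $r=R^{1/4}$. For an integer $J\geq1$, define
\[
A_n=\sum_{k\geq0}r^k\sup_{s\in\Kc}|a_{n,k}(s)|,\qquad
B_{n,J}=\sum_{j=1}^J\frac{r^j}{j}\sup_{s\in\Kc}|t_{n,j}(s)| .
\]
Those two results and (\ref{eq:sup}) show that
\begin{equation}\label{eq:AB}
\limsup_{n\to\infty}\EE[A_n+B_{n,J}]
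\ll\sum_{k\geq0}r^kR^{-k/2}+\sum_{j\geq1}r^jR^{-j}\ll1,
\end{equation}
uniformly in $J$.

Suppose that $F_n(s,1)=0$ for some $s\in\Kc$. The entire function
\[
H(z)=1-F_n(s,z)\exp\Big(\sum_{j=1}^Jt_{n,j}(s)\frac{z^j}{j}\Big)
\]
satisfies $H(1)=1$. By (\ref{eq:exp}) it vanishes to order at least $J+1$
at $0$. On the disk $|z|\leq r$ we have
$|H|\leq1+A_ne^{B_{n,J}}\leq e^{A_n+B_{n,J}}$. The Schwarz lemma gives
$1\leq r^{-J-1}e^{A_n+B_{n,J}}$, that is,
\[
A_n+B_{n,J}\geq(J+1)\log r .
\]
By Markov's inequality and (\ref{eq:AB}),
\[
\limsup_{n\to\infty}\PP\big(F_n(s,1)=0\text{ for some }s\in\Kc\big)
\ll\frac1{J+1}.
\]
Since $J$ is arbitrary, this probability tends to $0$. When $F_n(\cdot,1)$
has no zero in $\Kc$, the functions $Z_{X_n}$ and $Z_X$ vanish to the same
order at every point of $\Kc$. Then $X_n$ and $X$ have the same resonances
in $\Kc$, with the same multiplicities.
\end{proof}

\end{document}
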